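\documentclass[12pt,a4paper]{amsart}
\usepackage{amsthm,amssymb,enumerate}
\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\ep{\varepsilon}
\def\ff{\varphi}
\def\haus{\mathcal H^{n-1}}
\def\BV{\mathit{BV}}
\def\Det{\operatorname{Det}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\Lip{\operatorname{Lip}}
\def\Per{\operatorname{Per}}
\def\id{\operatorname{id}}
\def\W{\mathcal W}
\def\F{\mathcal F}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\title{On Jacobians and gradients of $\BV$ homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every nonatomic probability measure of full support in the open unit cube of $\rn$, $n\ge2$, has the form $E\mapsto|f(E)|$ for a homeomorphism $f$ of bounded variation which fixes the boundary. Thus the Oxtoby--Ulam theorem holds in $\BV$, and the distributional Jacobians of planar $\BV$ homeomorphisms are completely characterized. Further, we show that the approximate gradient of $f$ can be prescribed at the same time.
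\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, $Q=[0,1]^n$ and let $f\colon Q\to Q$ be a homeomorphism. Its \emph{volume measure} is the Borel measure $E\mapsto|f(E)|$. If $f$ is a sense preserving planar $\BV$ homeomorphism, then $f^{-1}$ is $\BV$ by Hencl, Koskela and Onninen \cite{HKO}, and the volume measure is the distributional Jacobian,
\begin{equation}\label{Det}
\Det Df(E)=|f(E)|,
\end{equation}
see D'Onofrio, Mal\'y, Sbordone and Schiattarella \cite[Theorem 1]{DMSS} and the references there. We ask which measures arise in this way, and which matrix fields arise as the approximate gradient $\nabla f$.

There are obvious restrictions. We call a Borel probability measure on a convex body $S$ \emph{admissible} if it has no atoms, vanishes on $\partial S$ and is positive on nonempty open subsets of $S$. The volume measure of any homeomorphism of $Q$ is admissible. The converse is the classical theorem of Oxtoby and Ulam \cite{OU}, found also by von Neumann. It gives no regularity of the homeomorphism.

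Regular solutions are known for regular data. Smooth and H\"older positive densities were treated by Moser \cite{Mo} and by Dacorogna and Moser \cite{DM}. For densities bounded above and below, Rivi\`ere and Ye \cite{RY} obtained H\"older homeomorphisms. Bi-Lipschitz solutions may fail to exist even for continuous densities, by Burago and Kleiner \cite{BK} and McMullen \cite{McM}. The monotone transport of Brenier \cite{Br} is always $\BV$. It is a homeomorphism under doubling assumptions (Caffarelli \cite{Ca}, Figalli and Jhaveri \cite{FJ}), but not in general; for instance, it is multivalued if the measure charges a hyperplane. Homeomorphisms of class $W^{1,n}$ have absolutely continuous volume measure by Reshetnyak \cite{Re}. Below this exponent some singular measures do occur, see e.g.\ Hencl \cite{He}, but in such examples the measure is an outcome of the construction and is not given in advance.

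Our main result says that bounded variation imposes no restriction at all.

\begin{thm}\label{t:main}
Let $n\ge2$ and let $\mu$ be an admissible measure on $Q$. Then there is a homeomorphism $f\colon Q\to Q$ of class $\BV$ such that $f=\id$ on $\partial Q$ and
$$
|f(E)|=\mu(E)\qquad\text{for each Borel set }E\subset Q.
$$
The total variation of $Df$ is bounded by a constant depending only on $n$.
\end{thm}

Together with \eqref{Det} and a scaling, this solves the prescribed Jacobian problem for planar $\BV$ homeomorphisms.

\begin{cor}\label{c:plane}
A distribution on $(0,1)^2$ is the distributional Jacobian of a bounded sense preserving $\BV$ homeomorphism if and only if it is a finite nonnegative measure without atoms which is positive on nonempty open sets.
\end{cor}

Our second result concerns the gradient. Let $w$ be the density of the absolutely continuous part of $\mu$. By the Luzin approximation of $\BV$ maps and the area formula, every $f$ as in Theorem \ref{t:main} satisfies $|\det\nabla f|=w$ a.e. If $n\le3$, then also $\det\nabla f\ge0$ a.e., see Petr \cite{Pe}. On the set where $w>0$, there is no further constraint except integrability.

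\begin{thm}\label{t:grad}
Let $\mu$ be an admissible measure on $Q$ and let $A\in L^1(Q;\er^{n\times n})$ satisfy
$$
\det A=w\ \text{ a.e.\ in }Q,\qquad A=0\ \text{ a.e.\ in }\{w=0\}.
$$
Then there is a $\BV$ homeomorphism $f\colon Q\to Q$ with volume measure $\mu$ such that $f=\id$ on $\partial Q$, $\nabla f=A$ a.e., and the total variation of $Df$ is at most $C(n)(1+\|A\|_{1})$.
\end{thm}

Alberti \cite{Al} proved that each integrable field is the approximate gradient of a $\BV$ map, with no claim of continuity or injectivity. Goldstein, Grochulska and Haj\l asz \cite{GGH} constructed homeomorphisms with a prescribed approximate derivative in the class of a.e.\ approximately differentiable maps. Theorem \ref{t:grad} provides injectivity and bounded variation together, and it prescribes the singular part of the volume measure as well.

In particular, let $A\in L^1$ with $\det A>0$ a.e.\ and $\int_Q\det A\,dx=1$. Then $A$ is the approximate gradient of a $\BV$ homeomorphism which satisfies Luzin's condition $(N)$ together with its inverse. This homeomorphism cannot be Sobolev unless $A$ is curl free. The phenomenon found in \cite[Theorem 3]{DMSS} thus occurs for every such field which is not curl free.

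Let us describe the proof of Theorem \ref{t:main}. As in \cite{OU} and \cite{RY}, we cut the domain and the target into smaller and smaller pieces of equal mass. Cutting a pair of convex sets $S$, $T$ costs about $\diam T\cdot\Per S$ in variation, and the difficulty is to make these costs summable. First, we show that the boundary values on a piece can be changed freely by slipping along a Cantor family of surfaces, and that the slip is never paid for again. This allows us to cut $S$ and $T$ in unrelated directions, so that the pieces stay round on average. For round pieces the total cost is comparable to a Hellinger sum $\sum\mu(S)^{1/n}|S|^{1-1/n}$, which drops whenever we reach a scale at which $\mu$ is visibly nonuniform. Second, all the scales before that one, however many, are crossed at bounded cost by a Lipschitz truncation of the Brenier map. The use of fine slips to separate a deformation from its gradient goes back to Del Piero and Owen \cite{DO}. For Lipschitz truncation see Acerbi and Fusco \cite{AF}.

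The slips produce a Cantor part of $Df$. We do not decide whether Theorem \ref{t:main} holds in $W^{1,1}$, nor whether $f^{-1}$ can be made $\BV$ as well when $n\ge3$.

\section{Preliminaries}

The letters $C$, $c$ denote positive constants depending only on $n$, whereas $C'$ may depend on the data of the lemma being proved. Matrices carry the operator norm. A \emph{cell} is a compact convex polytope $S\subset\rn$ with nonempty interior $S^\circ$. We write $\Per S=\haus(\partial S)$ and $\lambda_S(E)=|E\cap S|/|S|$. By John's theorem, each cell lies in a rectangular box whose volume, perimeter and diameter are comparable to its own.

We use four known results. The first one follows from the trace theorem and \cite[Theorem 3.16]{AFP}.

\begin{prop}\label{p:push}
Let $S$ be a cell, $P\colon S\to\rn$ be bi-Lipschitz and $U=P(S^\circ)$. Let $v$ be a bounded function vanishing outside $U$. Then $v\in\BV(U)$ if and only if $v\circ P\in\BV(S^\circ)$. In this case $v\in\BV(\rn)$ and
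$$
|Dv|(U)\le C(\Lip P)^{n-1}|D(v\circ P)|(S^\circ),\quad
|Dv|(\partial U)\le C(\Lip P)^{n-1}\|v\|_\infty\Per S.
$$
\end{prop}

\begin{prop}[\cite{DM}, {\cite[Chapter 10]{CDK}}]\label{p:DM}
Let $\Omega$ be a bounded smooth domain. If $\int_\Omega j\,dx=|\Omega|$ and $\|j-1\|_{C^{0,1/2}}$ is small enough, then there is a diffeomorphism $\Theta$ of $\overline\Omega$ with $\det D\Theta=j$, $\Theta=\id$ on $\partial\Omega$ and $\|\Theta-\id\|_{C^1}\le C(\Omega)\|j-1\|_{C^{0,1/2}}$.
\end{prop}

\begin{prop}[\cite{Br}, {\cite[Section 4]{McC}}]\label{p:Br}
Let $w$ be a probability density on $Q$. Then there is a gradient $M$ of a convex function which pushes the Lebesgue measure on $Q$ forward to $w\,dx$. The derivative $DM$ is a measure with values in positive semidefinite matrices, and its absolutely continuous part satisfies $w(M)\det\nabla M=1$ a.e.
\end{prop}

We abbreviate ``piecewise linear'' to PL. A homeomorphism between boundaries of cells is called sense preserving if its conical extension is.

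\begin{prop}[{\cite[Chapters 2 and 3]{RS}}]\label{p:PL}
Let $S$, $T$ be cells. Any two sense preserving PL homeomorphisms $\partial S\to\partial T$ are PL isotopic. If hyperplanes cut $S$ into cells $S_1,S_2$ and $T$ into cells $T_1,T_2$, then some sense preserving PL homeomorphism $S\to T$ maps $S_1$ onto $T_1$ and $S_2$ onto $T_2$.
\end{prop}

We also need three elementary tools. Since $1+\frac{t-1}n-t^{1/n}\ge c(\sqrt t-1)^2$ for $t\ge0$, every probability density $\rho$ on a probability space satisfies
\begin{equation}\label{hell}
\int\rho^{1/n}\le1-c\|\rho-1\|_1^2.
\end{equation}
Next, let $\alpha$ be a finite measure, $N$ be a Borel set with $|N|=0$ and $s$ be a continuous function. By Fubini's theorem,
\begin{equation}\label{null}
\alpha\bigl(\{x\colon s(x)>0,\ x+s(x)z\in N\}\bigr)=0\qquad\text{for a.e.\ }z\in\rn.
\end{equation}
The last tool moves an exact amount of mass across a wall.

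\begin{lemma}\label{l:transfer}
Let $\alpha$ be a finite nonatomic measure on $K=(-1,1)^n$ with $\alpha(\{x_n=0\})=0$. Let $0<\delta\le\frac18$ and let $K^\pm$ be the set of $x\in K$ with $|x_i|<\frac12$ for $i<n$ and $0<\pm x_n<\delta$. Suppose that $|m|\le\min\{\alpha(K^+),\alpha(K^-)\}$. Then there is a diffeomorphism $\Theta$ of $K$, equal to the identity near $\partial K$, such that $\|\Theta^{\pm1}-\id\|_{C^2}\le C\delta$ and
$$
\Theta_\#\alpha(\{x_n=0\})=0,\qquad\Theta_\#\alpha(\{x_n>0\})=\alpha(\{x_n>0\})+m.
$$
\end{lemma}

\begin{proof}
Write $x=(x',x_n)$. Fix smooth cut-off functions $b$ on $(-1,1)^{n-1}$ and $\chi$ on $(-1,1)$ which equal $1$ on $[-\frac12,\frac12]^{n-1}$ and on $[-\frac12,\frac12]$, respectively. Put $b_z(x')=b(x')e^{z\cdot x'}$ for $|z|<\frac1{2n}$. At two distinct points of $\{b>0,\ x_n\ne0\}$, the function $x_n/b_z(x')$ takes the same value only for a null set of $z$. By Fubini's theorem for $\alpha\otimes\alpha$ we find $z$ for which all its level sets are $\alpha$-null.

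Let $\Theta_t$ be the flow of the field $b_z(x')\chi(x_n)\mathbf e_n$. For $|t|\le2\delta$ we have $\Theta_t^{-1}(\{x_n>0\})=\{x_n>-tb_z(x')\}$. The measure of this set is continuous in $t$. It gains at least $\alpha(K^-)$ at $t=2\delta$ and loses at least $\alpha(K^+)$ at $t=-2\delta$.
\end{proof}

\section{Reductions}

The homeomorphism will be a limit of partial solutions, each of which leaves countably many smaller problems of the same kind.

\begin{defin}
A \emph{problem} is a quadruple $(S,T,\alpha,h)$, where $S$, $T$ are cells, $\alpha$ is an admissible measure on $S$ and $h\colon\partial S\to\partial T$ is a sense preserving PL homeomorphism. We associate with it the numbers
$$
\Phi=\Phi(S,T)=\diam T\cdot\Per S,\qquad H=H(S,T)=|T|^{1/n}|S|^{1-1/n}.
$$
By the isoperimetric inequality, $H\le\Phi$.
\end{defin}

\begin{defin}\label{d:red}
A \emph{reduction} of the problem $(S,T,\alpha,h)$ consists of a homeomorphism $g\colon S\to T$ extending $h$ and of at most countably many \emph{pieces}. The $i$-th piece is a problem $(S_i,T_i,\alpha_i,h_i)$ together with sense preserving bi-Lipschitz \emph{charts} $P_i\colon S_i\to S$ and $G_i\colon T_i\to T$, where $G_i$ has constant Jacobian. With $U_i=P_i(S_i^\circ)$ and $Z=S\setminus\bigcup_iU_i$ we require the following.
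\begin{enumerate}[\rm(a)]
\item The sets $U_i$ are pairwise disjoint, and for each $\ep>0$ only finitely many $g(U_i)$ have diameter greater than $\ep$.
\item $g(P_i(S_i))=G_i(T_i)$ and $g\circ P_i=G_i\circ h_i$ on $\partial S_i$.
\item $\alpha(P_i(E))=\lambda_T(G_i(T_i))\,\alpha_i(E)$ for Borel sets $E\subset S_i$.
\item $\alpha(E)=\lambda_T(g(E))$ for Borel sets $E\subset Z$.
\item Lebesgue almost all of $Z$ is covered by countably many Borel sets on each of which $g$ agrees with a sense preserving bi-Lipschitz map of an open set.
\end{enumerate}
We write $\Phi_i=\Phi(S_i,T_i)$ and $H_i=H(S_i,T_i)$. The \emph{weight} and the \emph{size} of a piece are
$$
\kappa_i=(\Lip P_i)^{n-1}\Lip G_i,\qquad
\max\Bigl\{\frac{\Lip P_i\diam S_i}{\diam S},\ \frac{\Lip G_i\diam T_i}{\diam T}\Bigr\}.
$$
The reduction has \emph{cost at most} $V$ if there is a map $\tilde g\in\BV(S^\circ;\rn)$ with $|D\tilde g|(S^\circ)\le V$ such that $\tilde g=g$ on $Z$ and $\tilde g(U_i)\subset g(U_i)$ for all $i$.
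\end{defin}

Note that $\tilde g$ need be neither continuous nor injective.

\begin{lemma}\label{l:subst}
Consider a reduction of cost at most $V$. Suppose that for each $i$ from an index set $I$ the problem of the $i$-th piece has a reduction $g_i$ of cost at most $V_i$. Replace $g$ by $G_i\circ g_i\circ P_i^{-1}$ on $U_i$, $i\in I$, and compose the charts. Then we obtain a reduction of cost at most
$$
V+C\sum_{i\in I}\kappa_i(V_i+\Phi_i).
$$
Weights and sizes are submultiplicative under this substitution.
\end{lemma}

\begin{proof}
The new map is a bijection. By (a) and (b) it is a uniform limit of continuous maps obtained by finitely many substitutions, so it is a homeomorphism. Properties (a)--(e) and the submultiplicativity are immediate.

Let $v_i=G_i\circ\tilde g_i\circ P_i^{-1}-\tilde g$ on $U_i$ and $v_i=0$ elsewhere. Then $|v_i|\le\Lip G_i\diam T_i$. By Proposition \ref{p:push}, adding $v_i$ to $\tilde g$ replaces $D\tilde g$ in $U_i$ by a measure of mass at most $C\kappa_iV_i$, and it adds a measure of mass at most $C\kappa_i\Phi_i$ on $\partial U_i$. Hence the map $\tilde g+\sum_{i\in I}v_i$ gives the estimate of the cost.
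\end{proof}

Let $S'\subset S$ and $T'\subset T$ be cells. We call a piece an \emph{$\eta$-copy} of $(S',T')$ if its cells are $S'$, $T'$ and both its charts differ from the identity by at most $\eta$ in the $W^{1,\infty}$ norm. A family of pieces is \emph{$\eta$-negligible} if their sizes are at most $\eta$ and $\sum\kappa_i\Phi_i\le\eta$.

\section{Slips}

In this section we show that the boundary values can be changed at will.

\begin{lemma}\label{l:isotopy}
Let $h,k\colon\partial S\to\partial T$ be sense preserving PL homeomorphisms. Then there are uniformly bi-Lipschitz homeomorphisms $\psi_s\colon\partial S\to\partial T$, $s\in[0,1]$, Lipschitz in $s$, such that $\psi_0=h$, $\psi_1=k$ and
\begin{equation}\label{length}
\int_{\partial S}\int_0^1|\partial_s\psi_s(\omega)|\,ds\,d\haus(\omega)\le C\,\Phi(S,T).
\end{equation}
\end{lemma}

\begin{proof}
John's theorem and a radial projection give a bi-Lipschitz map $b\colon\mathbb S^{n-1}\to\partial T$ with $\Lip b\le C\diam T$. It is enough to join $b^{-1}\circ h$ to $b^{-1}\circ k$ so that the paths have average length at most $C$. If $n=2$, we interpolate linearly between lifts of these maps to $\er$ which differ by at most $4\pi$.

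Let $n\ge3$. Proposition \ref{p:PL} gives a bi-Lipschitz isotopy $\gamma_s$ between the two maps. Let $\zeta_t$ be the conformal flow of $\mathbb S^{n-1}$ along the meridians. Its orbits have length at most $\pi$. As $t\to\infty$, we have $|D\zeta_t|\to0$ a.e., while $\int|D\zeta_t|^{n-1}$ is constant. Since $n-1>1$, it follows that $\int|D\zeta_t|\to0$.

We first follow $\zeta_t\circ\gamma_0$ for $t\in[0,a]$, then $\zeta_a\circ\gamma_s$ for $s\in[0,1]$, and finally $\zeta_t\circ\gamma_1$ back to $t=0$. The average length of the middle part is at most $C'\int|D\zeta_a|$, which is less than $1$ for large $a$.
\end{proof}

\begin{lemma}\label{l:slip}
Let $(S,T,\alpha,h)$ be a problem, $k\colon\partial S\to\partial T$ be a sense preserving PL homeomorphism and $\eta>0$. Then there is a reduction of cost at most $C\Phi$ in which one piece is an $\eta$-copy of $(S,T)$ with problem $(S,T,\alpha',k)$ and the remaining pieces are $\eta$-negligible. The measure $\alpha'$ can be taken in any given weak* neighborhood of $\alpha$.
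\end{lemma}

\begin{proof}
We may assume that $0\in S^\circ\cap T^\circ$. We use the coordinates
$$
x=(1-t)\,\omega\in S,\quad\omega\in\partial S,\qquad\qquad(1-u)^{1/n}y\in T,\quad y\in\partial T,
$$
with $t,u\in[0,1]$. Then $\lambda_T=\sigma\otimes du$, where $\sigma$ is a probability measure on $\partial T$ which is a constant multiple of $\haus$ on each facet. Let $\psi_s$ be as in Lemma \ref{l:isotopy}. Fix triangulations $\mathcal T_j$ of $\partial T$ whose simplices have diameters and inradii comparable to $2^{-j}$, uniformly in $j$. Let $\ep>0$ be small; the constants $C'$ do not depend on it.

Let $N$ be the union of the cones over the sets $\psi_s^{-1}(\partial\Delta)$, where $s$ is a dyadic rational and $\Delta$ is an $(n{-}1)$-simplex of some $\mathcal T_j$. Then $|N|=0$. By \eqref{null}, the image of $\alpha$ under $x\mapsto x+\dist(x,\partial S)z$ vanishes on $N$ for some $|z|<\ep$. This map fixes $\partial S$ and can be absorbed in the charts. Thus we may assume that $\alpha(N)=0$.

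\emph{Step 1: a Cantor set.} For an interval $J$ put
$$
m(J)=\alpha(\{t\in J\}),\qquad\ell_J=\bigl(|J|+m(J)\bigr)^{1/(n+1)}.
$$
We use only intervals whose endpoints are not atoms of $m$. Start with $J=[0,t_0]$ such that $\ell_J\le\ep$. From each closed interval of generation $j-1$ remove an open middle interval so large that the two remaining intervals satisfy $\ell_J\le4^{-j}\ep$. We obtain a Cantor set $K$ with $|K|=m(K)=0$ whose gaps $I$ satisfy
\begin{equation}\label{gaps}
\sum_I\ell_I\le2\ep.
\end{equation}
Let $s\colon[0,t_0]\to[0,1]$ be the associated Cantor function. It takes a dyadic value $s_I$ on each gap $I$.

\emph{Step 2: the shell.} For each gap $I$ choose a triangulation $\mathcal T_j$ with $2^{-j}\le\ell_I<2^{1-j}$. For each of its $(n{-}1)$-simplices $\Delta$ put
$$
U_{I,\Delta}=\{t\in I,\ \psi_{s_I}(\omega)\in\Delta\setminus\partial\Delta\}.
$$
These sets have positive $\alpha$-measure. Hence there are $a_I>0$ and $a_{I,\Delta}\ge0$ such that the function $d_I$ on $\partial T$ defined by
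$$
d_I(y)=a_I+a_{I,\Delta}\dist(y,\partial\Delta),\qquad y\in\Delta,
$$
satisfies $\int_\Delta d_I\,d\sigma=\alpha(U_{I,\Delta})$ for all $\Delta$. We have $a_I\le m(I)\le\ell_I$ and $a_{I,\Delta}\le C'm(I)\ell_I^{-n}\le C'\ell_I$. Therefore
\begin{equation}\label{dI}
\|d_I\|_\infty+\Lip d_I\le C'\ell_I.
\end{equation}
Put
$$
d(y,t)=\sum_Id_I(y)\frac{|I\cap[0,t]|}{|I|}.
$$
This function is continuous, and it is strictly increasing in $t\in[0,t_0]$. On the shell $\{t\le t_0\}$ we define $g$ by
$$
y=\psi_{s(t)}(\omega),\qquad u=d(y,t).
$$
Then $g$ is a homeomorphism of the shell onto $\{u\le d(y,t_0)\}$ and $g=h$ on $\partial S$. Also $\lambda_T(g(U_{I,\Delta}))=\alpha(U_{I,\Delta})$. The rest of the shell is null for $\alpha$ and for the Lebesgue measure, and its image has zero volume.

Each set $U_{I,\Delta}$, $I=(t_1,t_2)$, is a piece. Indeed, identify $\Delta$ isometrically with a simplex in $\er^{n-1}$ and put
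$$
\begin{gathered}
S_i=\Delta\times[0,\ell_I],\qquad T_i=\{(y,u)\colon y\in\Delta,\ 0\le u\le d_I(y)\},\\
P_i(y,r)=\Bigl(1-t_1-\frac{r|I|}{\ell_I}\Bigr)\psi_{s_I}^{-1}(y),\qquad
G_i(y,u)=\bigl(1-d(y,t_1)-u\bigr)^{1/n}y.
\end{gathered}
$$
The set $T_i$ is a cell because $d_I$ is concave and PL on $\Delta$. The map $h_i(y,r)=(y,rd_I(y)/\ell_I)$ is PL on $\partial S_i$, and $\alpha_i$ is determined by (c) of Definition \ref{d:red}. The Jacobian of $G_i$ is constant, and the charts are sense preserving for a suitable choice of the identification. Their Lipschitz constants are at most $C'$, and the cells have diameters at most $C'\ell_I$. Each gap carries at most $C'\ell_I^{1-n}$ pieces, so that $\sum\kappa_i\Phi_i\le C'\sum_I\ell_I$. By \eqref{gaps} these pieces are $C'\ep$-negligible.

\emph{Step 3: the inner piece.} Let $m_0=m([0,t_0])=\int d(y,t_0)\,d\sigma$. Fix a smooth function $\chi$ which equals $1$ near $0$ and vanishes on $[\frac12,1]$. Let $G_0$ preserve $y$ and send $u$ to
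$$
m_0+(1-m_0)u+\chi(u)\bigl(d(y,t_0)-m_0\bigr).
$$
It maps $T$ onto $\{u\ge d(y,t_0)\}$ and is a homothety near the origin. By \eqref{gaps} and \eqref{dI}, it is $C'\ep$-close to the identity in $W^{1,\infty}$. Its Jacobian is $(1-m_0)j$, where
$$
j=1+\chi'(u)\frac{d(y,t_0)-m_0}{1-m_0}.
$$
The function $j-1$ has mean value zero and Lipschitz norm at most $C'\ep$, and it is supported in a fixed smooth domain $\Omega\subset\subset T^\circ$. Let $\Theta$ be given by Proposition \ref{p:DM} and extended by the identity. Then $G=G_0\circ\Theta^{-1}$ has Jacobian $1-m_0$.

Put $P(x)=(1-t_0)x$ and $\alpha'(E)=\alpha(P(E))/(1-m_0)$. We have $g\circ P=G\circ k$ on $\partial S$, and we extend $g$ to $P(S)$ by means of the conical extension of $k$. This piece is a $C'\ep$-copy of $(S,T)$, and $\alpha'$ tends weakly* to the original measure as $\ep\to0$.

\emph{Step 4: the cost.} Let $\tilde g=g$ on the shell and let $\tilde g$ be constant on the inner piece. The jump between them contributes at most $C\Phi$. In the shell, suppose first that $s$ is replaced by a nondecreasing Lipschitz function with values in $[0,1]$. Then the map $v=\psi_{s(t)}(\omega)$ satisfies $|Dv|\le|\partial_tv||\nabla t|+C'$. The co-area formula and \eqref{length} give $\int|Dv|\le C\Phi+C't_0$. By \eqref{gaps} and \eqref{dI}, the function $d$ is $C'\ep$-Lipschitz in $y$ and $\int\sup_y|\partial_td|\,dt\le C'\ep$. So the variation of $(1-d(v,t))^{1/n}v$ is at most $C\Phi+C'\ep$. The same bound holds for $g$ by uniform approximation of $s$ and lower semicontinuity. It remains to take $\ep$ small.
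\end{proof}

\section{Cuts}

\begin{defin}
A \emph{matched partition} of a problem $(S,T,\alpha,h)$ is a finite family of pairs of cells $(S_a,T_a)$ obtained from the pair $(S,T)$ by successive cuts. A cut replaces a pair $(S',T')$ by two pairs $(S'_1,T'_1)$, $(S'_2,T'_2)$, where $S'$ and $T'$ are each divided by a hyperplane, $\alpha(S_1'\cap S_2')=0$ and $\alpha(S'_j)=\lambda_T(T'_j)$ for $j=1,2$.
\end{defin}

The directions of the two hyperplanes are unrelated. Any $\alpha$-null cut of $S'$ is matched by a cut of $T'$ in any direction we like. Any cut of $T'$ is matched by a cut of $S'$, because the projection of $\alpha$ to almost every line through the origin has no atoms. If $\rho=\lambda_T(T_a)/\lambda_S(S_a)$ on $S_a$, then \eqref{hell} gives
\begin{equation}\label{drop}
\sum_aH(S_a,T_a)=H\int\rho^{1/n}\,d\lambda_S\le H\bigl(1-c\|\rho-1\|^2_{L^1(\lambda_S)}\bigr).
\end{equation}

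\begin{lemma}\label{l:cut}
Consider a matched partition with $N$ pairs and let $\eta>0$. Then there is a reduction of cost at most $C(n,N)\Phi$ which consists of one $\eta$-copy of each pair and of an $\eta$-negligible family of pieces.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Let $k\colon S\to T$ be a PL homeomorphism as in Proposition \ref{p:PL} which respects the first cut. By Lemma \ref{l:slip} we pass to a problem $(S,T,\alpha',k|_{\partial S})$. By \eqref{null}, after an arbitrarily small change of the chart we have $\alpha'(\partial S_a)=0$ for all $a$.

Call two cells $S_a$ adjacent if their intersection has dimension $n-1$. This defines a connected graph. Fix a spanning tree and pairwise disjoint small cubes, one for each edge of the tree, such that the two halves of the cube lie in the two corresponding cells. Let $\delta>0$. If $\alpha'$ is close enough to $\alpha$, then the errors $\alpha'(S_a)-\alpha(S_a)$ are as small as we wish, while the $\alpha'$-measures of the sets $K^\pm$ in these cubes stay bounded below. Thus Lemma \ref{l:transfer} removes the errors along the tree, and the chart changes by at most $C'\delta$.

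Now the given partition is matched for the new measure. The map $k$ reduces the new problem to its two halves, with identical charts and at cost at most $C\Phi$. We apply the induction hypothesis to both halves and use Lemma \ref{l:subst}.
\end{proof}

The freedom in the directions of the cuts removes eccentricity.

\begin{lemma}\label{l:round}
There is a constant $C_0=C_0(n)$ such that each problem has a matched partition into at most $C$ pairs with $\diam S_a\le\frac18\diam S$, $\diam T_a\le\frac18\diam T$ and
$$
\sum_a\Phi(S_a,T_a)\le\tfrac14\Phi+C_0H.
$$
\end{lemma}

\begin{proof}
A bounded number of cuts gives the bounds on the diameters. Each resulting pair has $\Phi(S_a,T_a)\le\Phi$, and \eqref{drop} holds. Hence it is enough to find, for any problem and any $k$, a matched partition into at most $2^k$ pairs with
\begin{equation}\label{round}
\sum_a\Phi(S_a,T_a)\le C2^{-k/n^2}\Phi+CH.
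\end{equation}

Enclose $S$ and $T$ in boxes given by John's theorem, with sides $s_i$ and $t_i$. Starting from $(s_i)$, halve the currently longest side $k$ times, and call the result $(s_i')$. Define $(t'_i)$ likewise. This also selects two sequences of $k$ directions.

We bisect the box of $S$ along the first sequence into $2^k$ congruent boxes. After a slight change of the box, all these cuts are $\alpha$-null. We cut $T$ and its box along the second sequence, at the positions dictated by the masses. If a cut misses the interior of a source cell, we keep the pair and discard the empty half. In the target, a cut in direction $i$ preserves the sum of the $i$-th sides of the boxes and at most doubles the other sums. So in the end the $i$-th sides add up to at most $2^kt_i'$. As $\Per S_a\le C2^{-k}|S|/\min s_i'$, we obtain
$$
\sum_a\Phi(S_a,T_a)\le C|S|\,\frac{\max t_i'}{\min s_i'}.
$$

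A side which has been halved at least once ends up at least half as long as the longest final side. If some $t_i$ has never been halved, then another one has been halved at least $k/(n-1)$ times. It follows that
$$
\begin{aligned}
\max t_i'&\le C\max\bigl\{2^{-k/(n-1)}\diam T,\ 2^{-k/n}|T|^{1/n}\bigr\},\\
\min s_i'&\ge c\min\bigl\{\min s_i,\ 2^{-k/n}|S|^{1/n}\bigr\}.
\end{aligned}
$$
The second entries of the two lines together produce $CH$. Since $|S|/\min s_i$ and $|S|^{1-1/n}$ are at most $C\Per S$, each of the other three combinations produces at most $C2^{-k/n^2}\Phi$. This proves \eqref{round}.
\end{proof}

\section{Almost uniform measures}

A measure may look almost uniform on arbitrarily many scales, and we cannot afford to pay for each of them. The next lemma crosses all these scales by one bi-Lipschitz map.

\begin{lemma}\label{l:corona}
Let $\alpha$ be admissible on $Q$. Then there are a $C$-bi-Lipschitz homeomorphism $P$ of $Q$, equal to the identity on $\partial Q$, and a family $\W$ of nonoverlapping closed dyadic cubes in $Q$ such that, with $F=Q\setminus\bigcup_{W\in\W}W^\circ$, the following holds.
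\begin{enumerate}[\rm(a)]
\item $\alpha(P(W))=|W|$ for $W\in\W$, and $\alpha(P(E))=|E|$ for Borel sets $E\subset F$.
\item On each $W\in\W$ the map $P$ is $C^2$ and $|D^2P|\le C/\diam W$.
\item Either $|F|\ge\frac12$, or there are disjoint cubes $R\subset Q$ of total volume at least $c$ such that $\bigl|\alpha(R)-|R|\bigr|\ge c|R|$, and $\diam W\le C\diam R$ whenever $P(W)$ meets $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose small constants $\theta,\tau>0$ and then a much smaller $\ep>0$, all depending only on $n$. The constants $C$, $c$ written in this proof are independent of them.

\emph{Step 1: stopping.} A half-open dyadic cube is called \emph{stopping} if it is maximal among those which have a child $R$ with $\bigl|\alpha(R)-|R|\bigr|>\ep|R|$. If some stopping cube has diameter greater than $\theta\tau$, we take $P=\id$ and $\W=\{Q\}$, and its child verifies (c). So assume that this does not happen.

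Replace $\alpha$ on each stopping cube by the uniform measure of the same mass. By maximality and dyadic differentiation we obtain a measure $w\,dx$ with $|w-1|\le\ep$. Let $M$ be given by Proposition \ref{p:Br} and put $u=M-\id$. Let $Y\subset Q^\circ$ be a Borel set of full measure on which $M$ is defined, is monotone and has values in $Q$.

Each $M_i$ is nondecreasing in the $i$-th variable with values in $[0,1]$, so the trace of $DM(Q^\circ)$ is at most $n$. On the other hand $\det\nabla M\ge1-\ep$, so that $\operatorname{tr}\nabla M\ge n-n\ep$. Hence the singular part of $DM$ has mass at most $C\ep$, and the eigenvalues $e_i$ of $\nabla M$ satisfy
$$
\int_Q\sum_i(\sqrt{e_i}-1)^2\,dx\le\int_Q\sum_i(e_i-1-\log e_i)\,dx\le2\ep.
$$
Since $|\int_Qu\,dx|\le C\ep$, we conclude with the help of the Poincar\'e inequality that
\begin{equation}\label{small}
\|u\|_1+|Du|(Q^\circ)\le C\sqrt\ep.
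\end{equation}

We recall the standard way in which monotonicity turns integral bounds into pointwise ones. Let $y\in Y$, $a\in\rn$, $d=u(y)-a$ and $0<s\le|d|/9$. From $(u(z)-u(y))\cdot(z-y)\ge-|z-y|^2$ we get
\begin{equation}\label{mono}
|u(z)-a|\ge|d|/6\qquad\text{for }z\in Y\cap B\bigl(y+sd/|d|,\,s/2\bigr).
\end{equation}
For $a=0$ and $s=|d|/9$ the center of this ball lies in $Q$. So \eqref{small} gives $|u|\le\theta\tau$ on $Y$ if $\ep$ is small.

\emph{Step 2: the scale function.} For $y\in Y$ put
$$
\rho_1(y)=\sup\bigl\{t>0\colon|Du|(B(y,t)\cap Q^\circ)>\theta^{n+1}t^n\bigr\},
$$
with $\sup\emptyset=0$. Put $\rho_2(y)=\theta^{-1}\diam R$ if $M(y)$ lies in a stopping cube $R$, and $\rho_2(y)=0$ otherwise. Let $\rho=\max\{\rho_1,\rho_2\}$ on $Y$ and $\rho=\tau$ on $\partial Q$. By \eqref{small} we have $\rho\le\tau$. The function
$$
r(x)=\sup_{y\in Y\cup\partial Q}\bigl(\rho(y)-|x-y|\bigr)^+,\qquad x\in Q,
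$$
is $1$-Lipschitz and $\tau-\dist(x,\partial Q)\le r(x)\le\tau$. We claim that
\begin{equation}\label{two}
|u(y)-u(y')|\le C\theta\bigl(|y-y'|+r(y)\bigr),\qquad y,y'\in Y.
\end{equation}
Let $y\ne y'$ and $t=2(|y-y'|+r(y))$, so that $t>\rho_1(y)$. If $B(y,t)\not\subset Q$, then $t\ge\tau/2$ and we use the bound $|u|\le\theta\tau$. Otherwise the Poincar\'e inequality gives $a$ such that $\int_{B(y,t)}|u-a|\,dx\le C(\theta t)^{n+1}$. We apply \eqref{mono} at $y$ and at $y'$ with $s=\min\{|d|/9,t/3\}$ and obtain $|u-a|\le C\theta t$ at both points. This proves \eqref{two}.

\emph{Step 3: truncation.} Let $\W$ consist of the maximal closed dyadic cubes $W\subset Q$ with $4\diam W\le\min_Wr$. They cover $\{r>0\}$ and
$$
4\diam W\le r\le10\diam W\quad\text{on }W.
$$
In particular, touching cubes have comparable sizes. Let $(\ff_W)$ be a Whitney partition of unity on $\{r>0\}$ with $\ff_W$ supported in $\frac98W$. Let $u_W=0$ if $W$ meets $\partial Q$; such cubes have diameter at least $\tau/10$. For the other cubes let $u_W$ be the value of $u$ at a point of $W\cap Y$. Put $\tilde u=\sum\ff_Wu_W$ on $\{r>0\}$ and $\tilde u=u$ on $Y\cap\{r=0\}$. By \eqref{two},
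$$
|\tilde u-u|\le C\theta r\ \text{ on }Y,\qquad|D\tilde u|+r|D^2\tilde u|\le C\theta\ \text{ on }\{r>0\}.
$$
Thus $\tilde u$ is $C\theta$-Lipschitz on $Y$: we use \eqref{two} if $|y-y'|\ge r(y)/2$, and the gradient bound otherwise. It extends continuously to $Q$ and vanishes on $\partial Q$. For small $\theta$, the map $P_0=\id+\tilde u$ is a $2$-bi-Lipschitz homeomorphism of $Q$.

Let $y$ be a uniformly distributed random point of $Q$. If $M(y)$ lies in a stopping cube, sample $x$ from the normalized restriction of $\alpha$ to this cube; otherwise put $x=M(y)$. Then $x$ has law $\alpha$ and $|x-P_0(y)|\le C\theta r(y)$. Consider the map $\zeta=\id+sz$, where
$$
s(y)=\prod_iy_i(1-y_i)\sum_W\ff_W(y)\diam W.
$$
By \eqref{null} we can choose a small vector $z$ so that the law $\beta$ of $y'=\zeta(P_0^{-1}(x))$ vanishes on all $\partial W$ and
\begin{equation}\label{near}
|y'-y|\le C\theta r(y)\qquad\text{almost surely}.
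\end{equation}

\emph{Step 4: exact masses.} By \eqref{near}, $y'=y$ if $r(y)=0$, and $r(y')>0$ if $r(y)>0$. Thus $\beta$ is the Lebesgue measure on $\{r=0\}$. For $W\ne W'$, the probability that $y\in W$ and $y'\in W'$ is at most $C\theta|W|$, and it vanishes unless the cubes touch. We route this mass along a chain of cubes which contain a common point of $W$ and $W'$ and in which consecutive cubes meet in dimension $n-1$. In this way we express each difference $\beta(W)-|W|$ as the sum of net fluxes through the walls between $W$ and its neighbors. Each flux is at most $C\theta|W|$ in absolute value.

At the center of each wall we place a cube whose side is a fixed small fraction of the side of the wall, so that these cubes are disjoint. By \eqref{near}, the corresponding sets $K^\pm$ of Lemma \ref{l:transfer}, with $\delta=\frac18$, have $\beta$-measure at least $c|W|$. So for small $\theta$ that lemma reverses each flux. Together the resulting diffeomorphisms form a $C$-bi-Lipschitz map $\Theta$ which is the identity outside the small cubes. The map $P=P_0\circ\zeta^{-1}\circ\Theta^{-1}$ satisfies (a) and (b), and $|P-M|\le Cr$ on $Y$.

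\emph{Step 5: proof of} (c). Assume that $|F|<\frac12$. The set $\{r>0\}$ is covered by the balls $B(y,\rho(y))$. If $r(y)>3\rho(y)$, then this ball lies in another one of at least triple radius. As the radii are bounded, the balls with $r(y)\le3\rho(y)$ are enough for the covering. Vitali's lemma selects among them disjoint balls $B(y_j,\rho(y_j))$ of total volume at least $c$.

Those centered on $\partial Q$ have total volume at most $C\tau$. By \eqref{small}, those with $\rho(y_j)=\rho_1(y_j)$ have total volume at most $C\theta^{-n-1}\sqrt\ep$. So for small $\tau$ and $\ep$ the remaining balls still have total volume at least $c$. For each of them, $M(y_j)$ lies in a stopping cube $R_j$ of diameter $\theta\rho(y_j)$. We have $P^{-1}(R_j)\subset B(y_j,C\rho(y_j))$, and $r\le C\rho(y_j)$ on this set. Hence $\diam W\le C\theta^{-1}\diam R_j$ whenever $P(W)$ meets $R_j$, and one stopping cube occurs for at most $C$ indices $j$. From each of the distinct cubes $R_j$ we take a child which caused the stopping. These children verify (c).
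\end{proof}

\begin{lemma}\label{l:cube}
Let $S$ be a cube and $T$ be a rectangular box. Then each problem $(S,T,\alpha,h)$ has a reduction of cost at most $C\Phi$, with sizes at most $2$, such that
$$
\sum_i\kappa_i\Phi_i\le C\Phi,\qquad\sum_i\kappa_iH_i\le(1-c)H.
$$
\end{lemma}

\begin{proof}
By similarity we may take $S=Q$. By Lemmas \ref{l:slip} and \ref{l:subst} we may assume that $h$ is the restriction of an affine map $L\colon Q\to T$. Let $P$, $\W$ and $F$ be as in Lemma \ref{l:corona}. Then $g=L\circ P^{-1}$ is a reduction whose pieces have cells $W$, $L(W)$ and charts $P$, $\id$. Both its cost and the sum $\sum\kappa_i\Phi_i$ are at most $C\diam T\le C\Phi$.

The chart $P$ multiplies the weights by a constant, which we have to remove. Let $N$ be a large integer depending only on $n$. In each piece take a matched partition $(S_a,T_a)$ into at most $(2N)^n$ pairs with $\diam S_a\le\diam W/N$. Apply Lemma \ref{l:cut} with a sufficiently small $\eta=\eta_W$. The cost and $\sum\kappa_i\Phi_i$ remain at most $C(n,N)\Phi$, and the negligible pieces contribute as little as we wish.

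The copy of $(S_a,T_a)$ has source chart $P\circ P_a$, where $P_a$ is arbitrarily close to the identity in $W^{1,\infty}$. Let $B_a$ be the value of $DP$ at a point of $S_a$. We replace the cell $S_a$ by $B_aS_a$ and the chart by $P\circ P_a\circ B_a^{-1}$, transferring the measure and the boundary values accordingly. By Lemma \ref{l:corona}(b), the new chart has Lipschitz constant at most $1+C/N$, and $|B_aS_a|\le(1+C/N)|P(S_a)|$. For large $N$ all sizes are at most $2$.

Define a probability density $\rho$ on $Q$ as $\alpha(P(S_a))/|P(S_a)|$ on each $P(S_a^\circ)$ and as the density of $\alpha$ on $P(F)$. Since $|T_a|=|T|\,\alpha(P(S_a))$, the sum of $\kappa_iH_i$ over all copies is at most
$$
(1+C/N)\,H\int_{Q\setminus P(F)}\rho^{1/n}\,dx.
$$
It remains to bound the integral by $1-c$, with $c$ independent of $N$ for large $N$.

If $|F|\ge\frac12$, then $\alpha(P(F))\ge\frac12$ and H\"older's inequality gives the bound $2^{-1/n}$. Otherwise consider the cubes $R$ from Lemma \ref{l:corona}(c). By Vitali's lemma we may assume that their doubles are disjoint. Let $R^+$ be obtained from $R$ by adding, and $R^-$ by removing, all sets $P(S_a^\circ)$ which meet both $R$ and its complement. These sets have diameters at most $C\diam R/N$. Thus
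$$
R^+\subset2R,\qquad|R^+\setminus R^-|\le C|R|/N,\qquad\int_{R^\pm}\rho\,dx=\alpha(R^\pm).
$$
Using $R^+$ if $\alpha(R)>|R|$ and $R^-$ otherwise, we get $\int_{Q\cap2R}|\rho-1|\,dx\ge(c-C/N)|R|$. Hence $\|\rho-1\|_1\ge c$, and \eqref{hell} concludes the proof.
\end{proof}

\section{Prescribed Jacobian}

\begin{thm}\label{t:step}
There is $\gamma=\gamma(n)\in(0,1)$ such that, with $\Psi=H+\gamma\Phi$, each problem has a reduction of cost at most $C\Phi$, with sizes at most $\frac12$, satisfying
$$
\sum_i\kappa_i\Psi_i\le(1-c)\Psi.
$$
\end{thm}

\begin{proof}
Let $C_0$ be as in Lemma \ref{l:round}. Assume first that $\Phi<4C_0H$. Then $\diam T\le C|T|^{1/n}$ and $\Per S\le C|S|^{1-1/n}$. By John's theorem also $\diam S\le C|S|^{1/n}$.

Choose a cube $T_0\subset T$ with $\diam T_0\le\frac18\diam T$ and $\lambda_T(T_0)\ge c$. At most $2n$ cuts produce a pair $(S_0,T_0)$. If $\lambda_S(S_0)\le\frac12\lambda_T(T_0)$, we stop. Otherwise $S_0$ contains a cube $S_1$ with $\diam S_1\le\frac18\diam S$ and $\lambda_S(S_1)\ge c$ whose facets lie in $\alpha$-null hyperplanes. We cut it out, making the target cuts parallel to a facet of $T_0$. This gives a pair $(S_1,T_1)$ in which $T_1$ is a box. If $\lambda_T(T_1)\le\frac12\lambda_S(S_1)$, we stop again.

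If we have stopped, then $\sum H(S_a,T_a)\le(1-c)H$ by \eqref{drop}. If not, then $H(S_1,T_1)\ge cH$. In either case we subdivide the pairs other than $(S_1,T_1)$ by Lemma \ref{l:round}, which does not increase the sum in \eqref{drop}. Then we apply Lemma \ref{l:cut} with a small $\eta$. If we have not stopped, we also apply Lemma \ref{l:cube} to the copy of $(S_1,T_1)$. The resulting reduction has cost at most $C\Phi$ and sizes at most $\frac12$, and
$$
\sum_i\kappa_iH_i\le(1-c_1)H,\qquad\sum_i\kappa_i\Phi_i\le C_1H,
$$
where $c_1<1<C_1$ depend only on $n$. We put $\gamma=c_1/(2C_1)$ and obtain $\sum\kappa_i\Psi_i\le(1-c_1/2)\Psi$.

Now let $\Phi\ge4C_0H$. For the partition from Lemma \ref{l:round} we have $\sum\Phi(S_a,T_a)\le\Phi/2$. Since $\Psi\le2\Phi$, it follows from \eqref{drop} that
$$
\sum_a\Psi(S_a,T_a)\le\Psi-\gamma\Phi/2\le(1-\gamma/4)\Psi.
$$
We conclude by Lemma \ref{l:cut} with a small $\eta$.
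\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We start with the problem $(Q,Q,\mu,\id)$ and apply Theorem \ref{t:step} repeatedly to all pieces. Lemma \ref{l:subst} gives reductions $g_k$, with sets $U_i^k$ and $Z_k$, whose sizes are at most $2^{-k}$ and which satisfy
\begin{equation}\label{decay}
\sum_i\kappa_i\Phi_i\le C(1-c)^k.
\end{equation}
By the same lemma and \eqref{decay}, their costs are at most $C$.

The sets $U_i^k$ and $g_k(U_i^k)$ have diameters at most $2^{-k}\sqrt n$. All later maps agree with $g_k$ on $Z_k$ and map $U_i^k$ onto $g_k(U_i^k)$. Hence $g_k$ and $g_k^{-1}$ converge uniformly, and the limit $f$ of $g_k$ is a homeomorphism of $Q$ which fixes $\partial Q$. The maps $\tilde g_k$ also converge uniformly to $f$. Thus $f\in\BV$ and $|Df|(Q^\circ)\le C$.

By (c) and (d) of Definition \ref{d:red}, the measure $f_\#\mu$ agrees with the Lebesgue measure on $g_k(Z_k)$, and both measures give the same mass to each $g_k(U^k_i)$. We test them with a continuous function and let $k\to\infty$. It follows that $f_\#\mu$ is the Lebesgue measure on $Q$.
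\end{proof}

We record one more property of this map:
\begin{equation}\label{fd}
\det\nabla f>0\quad\text{or}\quad\nabla f=0\qquad\text{at a.e.\ point of }Q.
\end{equation}
Indeed, the first alternative holds a.e.\ in each $Z_k$ by (e) of Definition \ref{d:red}. The above estimate of the costs, applied to the problem of one piece, gives $|Df|(U_i^k)\le C\kappa_i\Phi_i$. By \eqref{decay}, $|Df|$ vanishes outside $\bigcup_kZ_k$.

\section{Prescribed gradient}

Let $\mu$, $w$ and $A$ be as in Theorem \ref{t:grad}. Let $\F$ be the class of $\BV$ homeomorphisms $f$ of $Q$ with volume measure $\mu$ such that $f=\id$ on $\partial Q$, $\det\nabla f=w$ a.e., and $\nabla f=0$ a.e.\ in $\{w=0\}$. By \eqref{fd}, the map just constructed belongs to $\F$. We write
$$
d(f,g)=\|f-g\|_\infty+\|f^{-1}-g^{-1}\|_\infty.
$$

We correct the gradient by rotating small ellipsoids in the target. A \emph{twist} is a pair $(L,X)$ of matrices, where $L$ is invertible and $X$ is skew-symmetric. It changes a matrix $F$ into $Le^XL^{-1}F$ at the \emph{price} $|X|\,|L|\,|L^{-1}F|$.

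\begin{lemma}\label{l:chain}
Let $\det F=\det F'>0$. Then a finite chain of twists changes $F$ into $F'$ at total price at most $C\omega(F,F')$, where
$$
\omega(F,F')=(|F|+|F'|)\min\{1,|F'F^{-1}-I|\}.
$$
\end{lemma}

\begin{proof}
The span of the matrices $LXL^{-1}$ is invariant under conjugation, so it is the whole simple Lie algebra $\mathfrak{sl}(n,\er)$. Fix a basis $(L_jX_jL_j^{-1})_j$. By the inverse function theorem, each $B\in SL(n,\er)$ near $I$ is a product of the matrices $L_je^{t_jX_j}L_j^{-1}$ with $|t_j|\le C|B-I|$. This settles the case $|F'F^{-1}-I|\le c$.

It remains to find a chain of price at most $C(|F|+|F'|)$. Write $F=O_1\operatorname{diag}(\sigma_i)O_2$ with rotations $O_1,O_2$ and $\sigma_i>0$. Choose any $s_1,s_2>0$ and put $s_i=\min\{s_1,s_2\}$ for $i>2$. Let $L=O_1\operatorname{diag}(\sigma_is_i)$ and let $e^X$ be the quarter turn in the first two coordinates, with $|X|=\pi/2$. This twist changes $F$ into a matrix $F_1$ with singular values
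$$
\sigma_1s_1/s_2,\quad\sigma_2s_2/s_1,\quad\sigma_3,\ \dots,\ \sigma_n.
$$
Its price is
$$
\frac\pi2\,\frac{\max\sigma_is_i}{\min s_i}\le\frac\pi2\max\{|F|,|F_1|\}.
$$
So we can change any two singular values while keeping their product. In at most $n-1$ such steps, none of which increases the norm, we reach $(\det F)^{1/n}$ times a rotation. We do the same with $F'$, and note that $(L,-X)$ undoes $(L,X)$ at the same price. The two conformal matrices are joined by a twist with $L=I$ and $|X|\le\pi$.
\end{proof}

\begin{lemma}\label{l:twist}
Let $f\in\F$, let $Z\subset\{w>0\}$ be a Borel set, let $(L,X)$ be a twist and $\ep>0$. Put $B=Le^XL^{-1}$ on $Z$ and $B=I$ elsewhere. Then there is $g\in\F$ such that $d(f,g)<\ep$, $\|\nabla g-B\nabla f\|_1<\ep$ and
$$
|D(g-f)|(Q^\circ)\le C\int_Z|X|\,|L|\,|L^{-1}\nabla f|\,dx+\ep.
$$
\end{lemma}

\begin{proof}
Decreasing $Z$ slightly, we may assume that it is a compact subset of $Q^\circ$ on which the singular part of $Df$ vanishes. Let $\nu=f_\#|L^{-1}Df|$. As $w>0$ on $Z$, the measure $\nu$ is absolutely continuous on $f(Z)$. Let $\delta>0$ be small and let $O\subset Q^\circ$ be an open neighborhood of $f(Z)$ with $\nu(O\setminus f(Z))<\delta^2$.

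Choose finitely many disjoint ellipsoids $E_j=\{y_j+r_jLz\colon|z|\le1\}\subset O$. Let $\Sigma$ be the union of their shells $1-2\delta\le|z|\le1$. If the diameters of the ellipsoids and $|O\setminus\bigcup E_j|$ tend to zero, then the characteristic function of $\Sigma$ tends weakly* in $L^\infty(O)$ to $1-(1-2\delta)^n$. So we can arrange that the sets $E_j$ and $f^{-1}(E_j)$ have diameters less than $\ep/2$ and
\begin{equation}\label{shell}
\nu(\Sigma)\le2n\delta\,\nu(f(Z))+2\delta^2,\qquad\nu\Bigl(f(Z)\setminus\bigcup_jE_j\Bigr)<\delta.
\end{equation}

Let $s\colon\er\to[0,1]$ be a continuous function which decreases from $1$ to $0$ and is locally constant outside a compact null set $K\subset(0,\delta)$. For $a\in(1-2\delta,1-\delta)$ put
$$
\Theta_a(y_j+r_jLz)=y_j+r_jLe^{s(|z|-a)X}z,\qquad|z|\le1,
$$
and $\Theta_a=\id$ outside the ellipsoids. This is a volume preserving homeomorphism. If $s$ is replaced by its mollification $s_k$, then the chain rule \cite[Theorem 3.96]{AFP} bounds the variation of $\Theta_a\circ f-f$ by
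$$
C|X|\,|L|\sum_j\int_{E_j}\bigl(1+\bigl|s_k'(|z|-a)\bigr|\bigr)\,d\nu.
$$
For large $k$, the average of the sum over $a$ is at most $\nu(O)+\nu(\Sigma)/\delta$. By Fatou's lemma, lower semicontinuity and \eqref{shell}, the map $g=\Theta_a\circ f$ satisfies
$$
|D(g-f)|(Q^\circ)\le C|X|\,|L|\bigl(\nu(f(Z))+\delta\bigr)
$$
for all $a$ from a set of positive measure.

By Fubini's theorem we can choose such an $a$ so that, in addition, the $f$-preimage of $\{|z|-a\in K\}$ is Lebesgue null. Outside the set $\{|z|-a\in K\}$ the map $\Theta_a$ is locally affine. Hence $\nabla g=Le^{tX}L^{-1}\nabla f$ a.e., where $t=t(x)\in[0,1]$. Here $t=1$ if $f(x)\in\bigcup E_j\setminus\Sigma$ and $t=0$ if $f(x)\notin\bigcup E_j$. It follows that $g\in\F$, and \eqref{shell} gives $\|\nabla g-B\nabla f\|_1\le C'\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:grad}]
We claim that for each $f\in\F$ and $\ep>0$ there is $g\in\F$ with $d(f,g)<\ep$, $\|\nabla g-A\|_1<\ep$ and
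\begin{equation}\label{corr}
|D(g-f)|(Q^\circ)\le C\int_{\{w>0\}}\omega(\nabla f,A)\,dx+\ep.
\end{equation}
Let $\eta>0$. The chain which Lemma \ref{l:chain} assigns to a pair of matrices serves also for all nearby pairs $(F,F')$, up to an error $\eta(|F|+|F'|)$ in the result and in the price. By separability we split $\{w>0\}$, up to a null set, into countably many Borel sets on each of which one chain serves in this sense for $(\nabla f,A)$. We keep finitely many of them so that the integral of $|\nabla f|+|A|$ over the rest is less than $\eta$.

Now we apply Lemma \ref{l:twist} successively to all twists of these finitely many chains. The result and the price of a twist are Lipschitz functions of the matrix. So the accumulated error is as small as we wish if the error at each step is small enough. For small $\eta$ we obtain the claim.

By dominated convergence, the integral in \eqref{corr} tends to zero as $\nabla f\to A$ in $L^1$ with $f\in\F$. Start with the map $f_0$ from the proof of Theorem \ref{t:main}. Repeated use of the claim gives $f_k\in\F$ such that $\nabla f_k\to A$ in $L^1$,
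$$
|Df_1|(Q^\circ)\le C(1+\|A\|_1)
$$
and
$$
d(f_k,f_{k+1})+|D(f_{k+1}-f_k)|(Q^\circ)\le2^{-k},\qquad k=1,2,\dots.
$$
The sequence converges in the norm of $\BV$, and uniformly together with the inverses. Its limit $f$ is a $\BV$ homeomorphism which fixes $\partial Q$ and satisfies $\nabla f=A$ a.e.\ as well as the asserted estimate. Finally, $f_\#\mu$ is the weak* limit of the measures $(f_k)_\#\mu$, so it is the Lebesgue measure on $Q$.
\end{proof}

\end{document}
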